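\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact Einstein-Maxwell Theory in a Five Dimensional Space Without Local Lorentz Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a five dimensional affine connection whose geodesics obey the Lorentz force law for every charge to mass ratio, and whose Ricci tensor vanishes if and only if the Einstein-Maxwell equations hold. There is no scalar field and no constraint on $F_{\mu\nu}F^{\mu\nu}$. The torsion is purely imaginary. Among connections built locally and covariantly from the fields, we prove that this one is unique up to complex conjugation and terms of higher order, that no real one exists, and that none exists over a space-time of dimension greater than four. We also give a real connection whose trace-free Ricci tensor yields the Einstein equations and all eight Maxwell equations without the use of a potential. The Ricci-flat construction extends to Yang-Mills fields with any compact gauge group.
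\end{abstract}

\maketitle

\section{Introduction}

Since the work of Kaluza and Klein \cite{kaluza,klein}, five dimensional theories have aimed at two things. Charged particles should follow geodesics, and the Einstein-Maxwell equations should be the vacuum equations $\hat R_{AB}=0$ of the larger space. In Riemannian geometry the two aims conflict. If $\hat g_{55}$ is constant, the Lorentz force is exact, but $\hat R_{55}=0$ requires $F_{\mu\nu}F^{\mu\nu}=0$ and so excludes the Coulomb field. If $\hat g_{55}$ varies, there is a new force \cite{overduin}. Einstein and Mayer avoided the conflict by using five-vectors over a four dimensional space, an equation with an adjusted trace, and a separate postulate for the homogeneous Maxwell equations \cite{mayer}. Schouten and van Dantzig allowed torsion proportional to $F_{\mu\nu}$ \cite{schouten}. Goenner has reviewed this period \cite{goenner}. Later proposals use torsion \cite{kohler,shankar}, a degenerate metric \cite{searight} or a non-symmetric one \cite{kalinowski}, or give up Ricci flatness \cite{collion}. Exact lifts of the Einstein-Maxwell equations are known in supergravity \cite{ortin}. In five dimensions they contain a gauge field as matter. They become Ricci-flat, for a real connection with torsion, in six dimensions \cite{chamseddine}.

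Borzou \cite{borzou}, continuing work with Sepangi \cite{sepangi}, gave up five dimensional local Lorentz invariance and chose a connection with $\hat\Gamma^5_{AB}=0$. He obtained a Lorentz force together with equations of Einstein and Maxwell type. Several difficulties remain in that theory. One has $\hat R_{\mu\nu}=R_{\mu\nu}$, so the electromagnetic stress tensor does not come from the geometry. The Maxwell equations contain a term $A_\mu R$ which is not gauge invariant. The geometry depends on the charge to mass ratio of the test particle. The field $\hat g_{55}$ is sourced by $F_{\mu\nu}F^{\mu\nu}$ and exerts an extra force. Finally, the homogeneous Maxwell equations, whose derivation was one of his motivations, are obtained only after $F_{\mu\nu}$ has been defined as a curl.

Here we keep his idea that the connection need only respect the four dimensional Lorentz group, and we determine what it can achieve. Our main result is that both aims of Kaluza's program can then be met exactly in five dimensions, and in essentially one way. Some ingredients are old. Connections with real symmetric part and imaginary torsion were introduced by Einstein \cite{einstein}. The factorization of the Maxwell stress tensor into self-dual and anti-self-dual parts is standard \cite{penrose}. Torsion dual to a Maxwell field, with the magnetic current as its divergence, also appears in \cite{defects}, where the potential is an independent matter field. To our knowledge the connections given below, and the uniqueness and impossibility results, are new.

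In section II we fix the frames and the transformation laws. In section III we introduce a family of connections and find their geodesics. In section IV we compute the Ricci tensor and show that torsion cannot be avoided. In section V we give the Ricci-flat theory, a real theory in which the homogeneous Maxwell equations are field equations, and the extension to Yang-Mills fields. In section VI we prove uniqueness and treat other dimensions. Section VII contains the conclusions.

\section{Frames of Reference}

Let $(M,g)$ be an oriented four dimensional space-time of signature $(-+++)$, with Levi-Civita derivative $\nabla$ and Christoffel symbols $\Gamma^\lambda_{\mu\nu}$. We use rationalized units and put $\kappa=8\pi G$. The five dimensional space is $\hat M=M\times\mathbb{R}$. Greek indices take the values $0,1,2,3$, and capital Latin indices also take the value $5$.

\subsection{Transformation Laws}

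Fix a real constant $a$. The allowed transformations are
\begin{equation}
x^{\mu'}=x^{\mu'}(x^\nu),\qquad x^{5'}=x^5-a\chi(x^\nu),\qquad A'=A+d\chi ,
\label{transf}
\end{equation}
where $A$ is the electromagnetic potential and $F=dA$. For $a=0$ the coordinate changes are those of \cite{borzou}, and for $a\neq0$ they are those of Kaluza-Klein theory. The one-form $\theta=dx^5+aA$ is invariant. All five dimensional components will refer to the frame
\begin{equation}
e_\mu=\partial_\mu-aA_\mu\partial_5,\qquad e_5=\partial_5 ,
\end{equation}
which obeys
\begin{equation}
[e_\mu,e_\nu]=-\Theta_{\mu\nu}e_5,\qquad [e_\mu,e_5]=0,\qquad \Theta=d\theta=aF .
\label{bracket}
\end{equation}
Under (\ref{transf}) the $e_\mu$ transform as a four dimensional basis and $e_5$ is unchanged. Thus every five dimensional tensor splits into four dimensional tensors.

\subsection{Two-Forms}

For two-forms $X$ and $Y$ and a vector $y$ we write
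\begin{equation}
(X\cdot Y)_{\mu\nu}=X_{\rho\mu}Y^\rho{}_\nu,\qquad \langle X,Y\rangle=X_{\mu\nu}Y^{\mu\nu},\qquad (Xy)^\mu=X^\mu{}_\nu y^\nu .
\end{equation}
The dual is $\tilde X_{\mu\nu}=\frac12\epsilon_{\mu\nu\rho\sigma}X^{\rho\sigma}$. The forms $X^\pm=\frac12(X\mp i\tilde X)$ have duals $\pm iX^\pm$. Expanding the product of two $\epsilon$ tensors gives
\begin{equation}
X\cdot Y-\tilde Y\cdot\tilde X=\tfrac12\langle X,Y\rangle\, g .
\end{equation}
Apply this to $X^+$ and $Y^-$ and take the trace. The result is
\begin{equation}
\langle X^+,Y^-\rangle=0,\qquad X^+\cdot Y^-=Y^-\cdot X^+ .
\label{orth}
\end{equation}
Applying it to $X=Y=F^\pm$, and then expanding $F=F^++F^-$, we get
\begin{equation}
F^\pm\cdot F^\pm=\tfrac14 I_\pm\, g,\qquad F^+\cdot F^-=\tfrac12 T .
\label{factor}
\end{equation}
Here $I_\pm=\langle F^\pm,F^\pm\rangle$, and $T=F\cdot F-\frac14\langle F,F\rangle g$ is the Maxwell stress tensor. The source-free Einstein-Maxwell equations are
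\begin{equation}
R_{\mu\nu}=\kappa T_{\mu\nu},\qquad \nabla_\rho F^\rho{}_\mu=0,\qquad \nabla_\rho\tilde F^\rho{}_\mu=0 .
\label{EM}
\end{equation}

\section{Equation of Motion}

Given three two-forms $U$, $V$ and $W$, define a connection by
\begin{equation}
\hat\nabla_{e_\mu}e_\nu=\Gamma^\lambda_{\mu\nu}e_\lambda+W_{\mu\nu}e_5,\qquad
\hat\nabla_{e_\mu}e_5=U^\lambda{}_\mu e_\lambda,\qquad
\hat\nabla_{e_5}e_\nu=V^\lambda{}_\nu e_\lambda,\qquad
\hat\nabla_{e_5}e_5=0 .
\label{conn}
\end{equation}
The two-forms may be complex. In that case $\hat\nabla$ acts on the complexified tangent bundle of the real manifold $\hat M$. By (\ref{bracket}) the torsion is
\begin{equation}
\hat S(e_\mu,e_\nu)=(2W+\Theta)_{\mu\nu}\,e_5,\qquad \hat S(e_\mu,e_5)=(U-V)^\lambda{}_\mu\, e_\lambda .
\label{torsion}
\end{equation}
When $\hat g_{55}$ is constant, the connection of \cite{borzou} is the case $a=0$, $W=0$, $U=V\propto F$.

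Write the velocity of a curve as $Y=y^\mu e_\mu+ze_5$. Since $W$ is antisymmetric, $\hat\nabla_YY=0$ reads
\begin{equation}
\nabla_y y=-z\,(U+V)y,\qquad \dot z=0 .
\end{equation}
Suppose that
\begin{equation}
U+V=F .
\label{sum}
\end{equation}
Then the geodesics are real curves, and $g(y,y)$ is constant along them. For timelike $y$ put $|y|=\sqrt{-g(y,y)}$. The four-velocity $u=y/|y|$ satisfies
\begin{equation}
\nabla_u u=\frac qm\,Fu,\qquad \frac qm=-\frac{z}{|y|} .
\label{lorentz}
\end{equation}
This is exactly the Lorentz force law. The ratio $q/m$ is a constant of integration and takes every real value, so one geometry serves all particles. The motion fixes only the sum $U+V$. The torsion is still free.

\section{Curvature}

\subsection{Ricci Tensor}

Let $\hat R^D{}_{CAB}$ be the $e_D$ component of
$(\hat\nabla_{e_A}\hat\nabla_{e_B}-\hat\nabla_{e_B}\hat\nabla_{e_A}-\hat\nabla_{[e_A,e_B]})e_C$,
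and define $\hat R_{BC}=\hat R^A{}_{CAB}$. We let $U$, $V$ and $W$ depend on $x^5$ for the moment, with $\nabla_\mu$ differentiating along $e_\mu$. Equations (\ref{bracket}) and (\ref{conn}) give
\begin{align}
\hat R^\lambda{}_{\nu\rho\mu}&=R^\lambda{}_{\nu\rho\mu}+W_{\mu\nu}U^\lambda{}_\rho-W_{\rho\nu}U^\lambda{}_\mu+\Theta_{\rho\mu}V^\lambda{}_\nu ,\nonumber\\
\hat R^5{}_{\nu5\mu}&=\partial_5W_{\mu\nu}-W_{\mu\lambda}V^\lambda{}_\nu ,\nonumber\\
\hat R^\lambda{}_{5\rho\mu}&=\nabla_\rho U^\lambda{}_\mu-\nabla_\mu U^\lambda{}_\rho ,\qquad \hat R^5{}_{55\mu}=0,\nonumber\\
\hat R^\lambda{}_{\nu\rho5}&=\nabla_\rho V^\lambda{}_\nu ,\nonumber\\
\hat R^\lambda{}_{5\rho5}&=-\partial_5U^\lambda{}_\rho-V^\lambda{}_\sigma U^\sigma{}_\rho .
\label{riem}
\end{align}
These are all the components that enter the Ricci tensor. Since $U$ is traceless, contraction yields
\begin{align}
\hat R_{\mu\nu}&=R_{\mu\nu}+\partial_5W_{\mu\nu}+\big[(W+\Theta)\cdot V-U\cdot W\big]_{\mu\nu},\nonumber\\
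\hat R_{\mu5}&=\nabla_\rho U^\rho{}_\mu,\qquad
\hat R_{5\mu}=\nabla_\rho V^\rho{}_\mu,\qquad
\hat R_{55}=\langle U,V\rangle .
\label{ricci}
\end{align}

\subsection{The Need for Torsion}

Without torsion $U=V=F/2$, and (\ref{ricci}) gives Kaluza's obstruction $\hat R_{55}=\frac14\langle F,F\rangle$. Let us show that this does not depend on the form (\ref{conn}), on a five dimensional metric, or on the cylinder condition.

Let $\pi$ be any submersion of a five dimensional manifold onto $M$, and let $\hat\nabla$ be any real torsion-free connection on that manifold. We work where $F\neq0$. Assume that geodesics with timelike projection project to solutions of the Lorentz force law, with affine parameter proportional to proper time. Assume also that, at each point, $q/m$ is not determined by $y=\pi_*Y$ alone.

The tensor $H(X,Y)=\nabla_X(\pi_*Y)-\pi_*\hat\nabla_XY$ is symmetric, and $\nabla_yy=H(Y,Y)$ along geodesics. So the quadratic polynomial $H(Y,Y)$ is parallel to $Fy$ on an open set of $Y$. Because $F$ has rank at least two, two components of $Fy$ are independent linear forms $\ell_1,\ell_2$. The identity $H^1\ell_2=H^2\ell_1$ shows that $\ell_1$ divides $H^1$. Hence
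\begin{equation}
H(Y,Y)=-\theta(Y)\,Fy
\end{equation}
for some one-form $\theta$. The quantity $\theta(Y)=-(q/m)|y|$ is conserved, so $(\hat\nabla_Y\theta)(Y)=0$ for all $Y$. By the second assumption there is a vector field $\xi$ with $\pi_*\xi=0$ and $\theta(\xi)=1$. Then
\begin{equation}
\pi_*\hat\nabla_X\xi=-H(X,\xi)=\tfrac12F\pi_*X,\qquad \theta(\hat\nabla_\xi\xi)=0 .
\end{equation}
Therefore the endomorphism $N=\hat\nabla\xi$ annihilates $\xi$ and acts as $F/2$ on the quotient by $\xi$. The curvature maps $(X,\xi,\xi)$ to $-(\hat\nabla_\xi N)X-N^2X$, and its trace over $X$ is
\begin{equation}
\hat R_{AB}\xi^A\xi^B=-\xi(\mathrm{tr}\,N)-\mathrm{tr}\,N^2=\tfrac14\langle F,F\rangle .
\end{equation}
No such connection can be Ricci-flat over a Coulomb field.

\section{Field Equations}

\subsection{Einstein and Maxwell Equations}

Equation (\ref{ricci}) suggests how to proceed. We need $U+V=F$ and $\langle U,V\rangle=0$, and by (\ref{orth}) the two chiral parts of $F$ have these properties. We choose
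\begin{equation}
U=F^+,\qquad V=F^-,\qquad W=\kappa F^-,\qquad a=-\kappa .
\label{herm}
\end{equation}
The real part of this connection is the Levi-Civita connection of $g+\kappa^{-1}\theta^2$. By (\ref{torsion}) the torsion is purely imaginary, with $2W+\Theta=i\kappa\tilde F$ and $U-V=-i\tilde F$. The coordinate components $\hat\Gamma^C_{AB}$ are therefore Hermitian in $A$ and $B$.

Now $W+\Theta=-\kappa F^+$, so the two products in (\ref{ricci}) are each equal to $-\kappa F^+\cdot F^-$. Using (\ref{factor}) and $dF=0$ we find
\begin{equation}
\hat R_{\mu\nu}=R_{\mu\nu}-\kappa T_{\mu\nu},\qquad
\hat R_{\mu5}=\hat R_{5\mu}=\tfrac12\nabla_\rho F^\rho{}_\mu,\qquad
\hat R_{55}=0 .
\label{main}
\end{equation}
These are identities, valid for all $g$ and $A$. Together with (\ref{lorentz}) they prove the following.

\emph{The geodesics of the connection (\ref{herm}) with timelike projection give exactly the world lines of charged particles, for all values of $q/m$. Its Ricci tensor vanishes if and only if the Einstein-Maxwell equations (\ref{EM}) hold.}

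Matter with stress tensor $t_{\mu\nu}$ and current $j_\mu$ is easily included. Let $g_{AB}$ be the pull-back of $g$ to $\hat M$, so that $g_{5A}=0$, and note that $g^{\mu\nu}\hat R_{\mu\nu}=R$. Put
\begin{equation}
\hat R_{AB}-\tfrac12R\,g_{AB}=\kappa\hat T_{AB},\qquad
\hat T_{\mu\nu}=t_{\mu\nu},\quad \hat T_{\mu5}=\hat T_{5\mu}=-\frac{j_\mu}{2\kappa},\quad \hat T_{55}=0 .
\end{equation}
By (\ref{main}) this is equivalent to
\begin{equation}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}=\kappa(T_{\mu\nu}+t_{\mu\nu}),\qquad \nabla_\rho F^\rho{}_\mu=-j_\mu .
\end{equation}
There is no correction term and no scalar equation.

\subsection{Homogeneous Maxwell Equations}

In the theory above $dF=0$ is an identity, as it is in \cite{kaluza} and \cite{borzou}. We now show that it can be a field equation instead. We take $a=0$, which is the space of \cite{borzou}. Let $F$ be an arbitrary real two-form $F_{\mu\nu}(x^\rho,x^5)$. It need not be closed, and it may depend on $x^5$. Choose the real connection
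\begin{equation}
U=\tfrac12(F+\tilde F),\qquad V=\tfrac12(F-\tilde F),\qquad W=\kappa\tilde F .
\label{real}
\end{equation}
It satisfies (\ref{sum}), and its symmetric part has the form used in \cite{borzou}. From (\ref{orth}) and (\ref{factor}),
\begin{equation}
F\cdot\tilde F=\tilde F\cdot F,\qquad \tilde F\cdot\tilde F=T-\tfrac14\langle F,F\rangle g,\qquad \langle\tilde F,\tilde F\rangle=-\langle F,F\rangle .
\end{equation}
Equation (\ref{ricci}) therefore gives
\begin{align}
\hat R_{\mu\nu}&=R_{\mu\nu}-\kappa T_{\mu\nu}+\tfrac\kappa4\langle F,F\rangle g_{\mu\nu}+\kappa\,\partial_5\tilde F_{\mu\nu},\qquad
\hat R_{55}=\tfrac12\langle F,F\rangle,\nonumber\\
\hat R_{\mu5}&=\tfrac12\nabla_\rho(F+\tilde F)^\rho{}_\mu,\qquad
\hat R_{5\mu}=\tfrac12\nabla_\rho(F-\tilde F)^\rho{}_\mu .
\end{align}
Introduce the metric $\hat g=g+(2/\kappa)(dx^5)^2$ and the field equation
\begin{equation}
\hat R_{AB}-\tfrac15\,\hat g^{CD}\hat R_{CD}\,\hat g_{AB}=0 .
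\label{tracefree}
\end{equation}
It says that $\hat R_{AB}=\lambda\hat g_{AB}$ for some function $\lambda$. The $55$ component gives $\lambda=\frac\kappa4\langle F,F\rangle$. The symmetric $\mu\nu$ components then reduce to $R_{\mu\nu}=\kappa T_{\mu\nu}$, and the antisymmetric ones to $\partial_5F=0$. The sum and the difference of the mixed components are the inhomogeneous and the homogeneous Maxwell equations. Every step is reversible, so we have the following result.

\emph{For the real connection (\ref{real}), the 24 equations (\ref{tracefree}) are equivalent to the ten Einstein equations, the eight Maxwell equations, and the six cylinder conditions $\partial_5F_{\mu\nu}=0$.}

Here the existence of a local potential is a consequence of the field equations. The next section shows that (\ref{tracefree}) cannot be replaced by $\hat R_{AB}=0$ in this space.

\subsection{Yang-Mills Fields}

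Let $\hat M$ now be a principal bundle over $M$ with compact structure group, and let $F^i$ be the curvature of a gauge field on it. The index $i$ refers to a basis of the Lie algebra which is orthonormal for an invariant inner product. The Levi-Civita connection of Kerner's metric \cite{kerner} meets two obstacles to Ricci flatness. One is the curvature of the group. It is known to be removable by a flat connection with torsion on the fibres \cite{orzalesi}, and we use the same device. The other is the matrix $\langle F_i,F_j\rangle$ in $\hat R_{ij}$ \cite{duff}, which we remove as before.

Let $e_\mu$ be the horizontal lifts of $\partial_\mu$, and let $e_i$ be $-1/\kappa$ times the fundamental vector fields. Then $[e_\mu,e_\nu]=\kappa F^i_{\mu\nu}e_i$ and $[e_\mu,e_i]=0$. Define
\begin{equation}
\hat\nabla_{e_\mu}e_\nu=\Gamma^\lambda_{\mu\nu}e_\lambda+\kappa F^{i-}_{\mu\nu}e_i,\quad
\hat\nabla_{e_\mu}e_i=(F_i^+)^\lambda{}_\mu e_\lambda,\quad
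\hat\nabla_{e_i}e_\nu=(F_i^-)^\lambda{}_\nu e_\lambda,\quad
\hat\nabla_{e_i}e_j=0 .
\label{YM}
\end{equation}
This connection is globally defined and gauge invariant. Its geodesics, with velocity $y^\mu e_\mu+z^ie_i$, obey $\nabla_yy=-z^iF_iy$ and $\dot z^i=0$. These are Wong's equations written on the bundle \cite{kerner,wong}.

The calculation (\ref{riem}) goes through with $5$ replaced by a Lie algebra index, and with $\nabla$ replaced by the gauge covariant derivative $\mathcal D$. The term $\partial_5W$ becomes $\kappa\,e_i(F^{i-})$. It is proportional to the trace $c^i{}_{ik}$ of the structure constants, which is zero. The term $\partial_5U$ is again traceless. The curvature on $(e_i,e_j,e_k)$ vanishes, and on $(e_i,e_j,e_\nu)$ and $(e_i,e_\mu,e_j)$ it is horizontal, so these add nothing to the trace. Using (\ref{orth}) and the Bianchi identity $\mathcal D_\rho\tilde F_i{}^\rho{}_\mu=0$ we obtain
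\begin{equation}
\hat R_{\mu\nu}=R_{\mu\nu}-2\kappa\,(F_i^+\cdot F^{i-})_{\mu\nu},\qquad
\hat R_{\mu i}=\hat R_{i\mu}=\tfrac12\mathcal D_\rho F_i{}^\rho{}_\mu,\qquad
\hat R_{ij}=\langle F_i^-,F_j^+\rangle=0 .
\end{equation}
By (\ref{factor}), $2F_i^+\cdot F^{i-}$ is the Yang-Mills stress tensor.

\emph{For every compact gauge group, the connection (\ref{YM}) is Ricci-flat if and only if the Einstein-Yang-Mills equations hold with zero cosmological constant.}

\section{Uniqueness}

We return to electromagnetism and ask whether some other connection could do the work of (\ref{herm}). It might be real, nonlinear in $F$, or contain the curvature and derivatives of the fields.

Fix any $a$. Let $D$ be the connection (\ref{conn}) with $U=V=W=0$. An arbitrary connection can be written as
\begin{equation}
\hat\nabla_{e_A}e_B=D_{e_A}e_B+\Delta^C{}_{AB}\,e_C .
\end{equation}
From now on the $e_\mu$ are the lifts of an oriented orthonormal frame. Let $J$ be the list of components of $F$, of the Riemann tensor, and of finitely many of their covariant derivatives. We call the connection \emph{natural} if $\Delta^C{}_{AB}$ is a fixed smooth function of $J$, possibly complex, which is covariant under proper orthochronous Lorentz transformations. Smoothness is required at $J=0$ as well. Such a connection is local, independent of $x^5$, and covariant under (\ref{transf}). We impose three requirements.
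\begin{enumerate}
\item[(a)] The symmetric part of $\hat\nabla$ is real. On every solution of (\ref{EM}), each geodesic with timelike projection projects to a Lorentz world line with some constant $q/m$. Any parametrization is allowed.
\item[(b)] The sum $\Delta^\lambda{}_{\mu5}+\Delta^\lambda{}_{5\mu}$ has a nonzero term linear in $F$, so that weak fields deflect some particles.
\item[(c)] On every solution of (\ref{EM}), $\hat R_{AB}=0$.
\end{enumerate}
Give weight $k+1$ to $\nabla^kF$ and weight $k+2$ to the $k$-th derivative of the Riemann tensor. Let $J_\varepsilon$ be obtained from $J$ by multiplying each entry of weight $p$ by $\varepsilon^p$. We will prove the following.

\emph{If a natural connection satisfies (a), (b) and (c), then after a constant rescaling of $x^5$ one has $a=-\kappa$ and $\Delta(J_\varepsilon)=\varepsilon\Delta_1(F)+O(\varepsilon^2)$, where $D+\Delta_1$ is the connection (\ref{herm}) or its complex conjugate.}

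In particular, no real natural connection satisfies the requirements, and none at all does when $a=0$. If the connection contains no length scale, meaning that $\Delta(J_\varepsilon)=\varepsilon\Delta(J)$, it is exactly (\ref{herm}) or its conjugate. Terms of higher weight cannot be excluded in general, since one can always add terms that vanish on shell.

\subsection{Scaling}

The first step is the usual homogeneity argument for natural operators \cite{kolar}. If $(g,A)$ solves (\ref{EM}), so does $(\varepsilon^{-2}g,\varepsilon^{-1}A)$ for $\varepsilon>0$. The new solution has the same Lorentz world lines, and its list of components is $J_\varepsilon$. Pull its connection back by $x^5\mapsto x^5/\varepsilon$. Its frame becomes $\varepsilon e_A$ and $D$ is unchanged. On the original solution we thus obtain the connections
\begin{equation}
\hat\nabla^\varepsilon=D+\Delta_\varepsilon,\qquad
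\Delta_\varepsilon=\varepsilon^{-1}\Delta(J_\varepsilon)=\varepsilon^{-1}\Delta_0+\Delta_1(F)+O(\varepsilon).
\label{family}
\end{equation}
All of them satisfy (a) and (c). The remainder is $\varepsilon$ times a smooth function of $\varepsilon$ and the position, so the expansion may be differentiated.

The tensor $\Delta_0$ is Lorentz invariant, and $\Delta_1$ is a covariant linear function of $F$. Every invariant tensor is built from $g_{\mu\nu}$ and $\epsilon_{\mu\nu\rho\sigma}$ \cite{weyl}, and so has even rank. Hence the only components of $\Delta_0$ are
\begin{equation}
\Delta_0{}^\lambda{}_{\mu5}=b\,\delta^\lambda_\mu,\qquad
\Delta_0{}^\lambda{}_{5\mu}=c\,\delta^\lambda_\mu,\qquad
\Delta_0{}^5{}_{55}=d,\qquad
\Delta_0{}^5{}_{\mu\nu}=f g_{\mu\nu},
\end{equation}
with constant $b,c,d,f$. For the same reason $\Delta_1$ has no components of odd four dimensional rank. There is no scalar linear in $F$, and the only tensors of rank two linear in $F$ are combinations of $F$ and $\tilde F$. So $D+\Delta_1$ has the form (\ref{conn}) with
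\begin{equation}
U=u_+F^++u_-F^-,\qquad V=v_+F^++v_-F^-,\qquad W=w_+F^++w_-F^-
\label{linear}
\end{equation}
and constant coefficients.

\subsection{Geodesics}

Take the electric Reissner-Nordstr\"om solution. For future timelike $y$, the vector $Fy$ is nonzero, spacelike and orthogonal to $y$. The geodesic equations of (\ref{family}) are $(\nabla_yy)^\lambda=-\Delta_\varepsilon^\lambda(Y,Y)$ and $\dot z=-\Delta_\varepsilon^5(Y,Y)$. Requirement (a) says that
\begin{equation}
\Delta_\varepsilon^\lambda(Y,Y)=P_\varepsilon\,y^\lambda-Q_\varepsilon\,|y|\,(Fy)^\lambda ,
\label{span}
\end{equation}
where the function $Q_\varepsilon=q/m$ is constant along geodesics. The singular term $\varepsilon^{-1}\Delta_0^\lambda(Y,Y)=\varepsilon^{-1}(b+c)zy^\lambda$ is parallel to $y$. Contracting (\ref{span}) with $Fy$ therefore shows that $Q_\varepsilon$ is smooth up to $\varepsilon=0$. In the limit, $(U+V)y$ lies in the span of $y$ and $Fy$.

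Write $U+V=\eta F+\eta'\tilde F$. The vector $\tilde Fy$ is orthogonal to that span, and it is nonzero if $y$ has an angular component. Hence $\eta'=0$. By (a) and (b), $\eta$ is real and nonzero, and we rescale $x^5$ to make $\eta=1$. Then
\begin{equation}
u_\pm+v_\pm=1,\qquad Q_0=-z/|y| .
\label{c1}
\end{equation}
The terms of order $\varepsilon^{-1}$ in the geodesic equations are $\dot y=-(b+c)zy$ and $\dot z=-fg(y,y)-dz^2$. Conservation of $Q_\varepsilon$ at this order gives
\begin{equation}
(b+c-d)z^2-f\,g(y,y)=0
\end{equation}
for all $z$ and all timelike $y$. Thus $f=0$ and $d=b+c$.

\subsection{Ricci Flatness}

On Minkowski space with $A=0$ the connection is $D+\Delta_0$. It has $\hat R^\lambda{}_{5\rho5}=b(d-c)\delta^\lambda_\rho$, so $\hat R_{55}=4b^2$. Requirement (c) gives $b=0$, and hence $\Delta_0(X,Y)=c\,\theta(X)Y$. Adding this term to any connection changes the curvature on $(X,Y,Z)$ by $c\,\Theta(X,Y)Z$. Therefore, on any solution,
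\begin{equation}
0=\hat R_{AB}[\hat\nabla^\varepsilon]=\varepsilon^{-1}c\,\Theta_{BA}+\hat R_{AB}[D+\Delta_1]+O(\varepsilon).
\end{equation}
It follows that $ca=0$ and that $D+\Delta_1$ is Ricci-flat on every solution of (\ref{EM}).

Insert (\ref{linear}) in (\ref{ricci}) and use (\ref{orth}), (\ref{factor}) and $R_{\mu\nu}=\kappa T_{\mu\nu}$. We find
\begin{align}
\hat R_{55}&=u_+v_+I_++u_-v_-I_- ,\nonumber\\
\hat R_{\mu\nu}&=\big(\kappa+\tfrac12\sigma\big)T_{\mu\nu}+\tfrac14g_{\mu\nu}\sum_\pm\big[(w_\pm+a)v_\pm-u_\pm w_\pm\big]I_\pm ,
\end{align}
where
\begin{equation}
\sigma=(w_++a)v_-+(w_-+a)v_+-u_+w_--u_-w_+ .
\end{equation}
Evaluate these on the dyonic Reissner-Nordstr\"om solutions. There $T$ is nonzero and traceless, and $I_\pm\neq0$. A duality rotation through an angle $\alpha$ leaves $g$ and $T$ fixed and multiplies $I_\pm$ by $e^{\pm2i\alpha}$. So the coefficients vanish separately:
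\begin{equation}
u_\pm v_\pm=0,\qquad (w_\pm+a)v_\pm=u_\pm w_\pm,\qquad \sigma=-2\kappa .
\label{c2}
\end{equation}
By (\ref{c1}) and the first two of these equations, for each sign
\begin{equation}
(u_\pm,v_\pm,w_\pm)=(1,0,0)\quad\text{or}\quad(0,1,-a).
\end{equation}
If the same alternative holds for both signs, then $\sigma=0$, which contradicts (\ref{c2}). If different alternatives hold, then $\sigma=2a$. Hence $a=-\kappa$, and so $c=0$ and $\Delta_0=0$. The two ways of assigning the alternatives are (\ref{herm}) and its complex conjugate. This completes the proof.

\subsection{Other Dimensions}

Let $M$ have dimension $n\geq5$, and continue to call the extra coordinate $x^5$. The Einstein equations are now
\begin{equation}
R_{\mu\nu}=\kappa\Big[(F\cdot F)_{\mu\nu}-\frac{\langle F,F\rangle}{2(n-2)}\,g_{\mu\nu}\Big].
\end{equation}

\emph{For $n\geq5$ no natural connection, real or complex, satisfies (a), (b) and (c).}

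To see this, note that $\Delta_0$ has the same form as before. The invariant tensors now allow only $U=uF$, $V=vF$ and $W=wF$ in $\Delta_1$, together with the term
\begin{equation}
\Delta_1{}^\lambda{}_{\mu\nu}=h\,\epsilon^\lambda{}_{\mu\nu\rho\sigma}F^{\rho\sigma}
\end{equation}
when $n=5$. This term does not affect the geodesics. We repeat the argument above on the electrically charged Tangherlini solution \cite{tangherlini}, with $nb^2$ in place of $4b^2$. It gives $u+v=1$ and shows that $D+\Delta_1$ is Ricci-flat on every solution.

If the $h$ term is absent, (\ref{ricci}) says that $\hat R_{\mu\nu}-R_{\mu\nu}$ is a multiple of $F\cdot F$. In the angular directions of the Tangherlini solution $F\cdot F$ vanishes but $R_{\mu\nu}$ does not. This excludes $n\geq6$, and it forces $h\neq0$ for $n=5$.

For $n=5$ the new term adds $-\Delta_1{}^\rho{}_{\mu\sigma}U^\sigma{}_\rho$ to $\hat R_{\mu5}$ and $-\Delta_1{}^\sigma{}_{\rho\mu}V^\rho{}_\sigma$ to $\hat R_{5\mu}$. Thus
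\begin{equation}
\hat R_{\mu5}=u\,(\nabla_\rho F^\rho{}_\mu-hZ_\mu),\qquad
\hat R_{5\mu}=v\,(\nabla_\rho F^\rho{}_\mu+hZ_\mu),\qquad
Z_\mu=\epsilon_{\mu\nu\lambda\rho\sigma}F^{\nu\lambda}F^{\rho\sigma}.
\end{equation}
Take the product of a line with the four dimensional Reissner-Nordstr\"om solution that has equal electric and magnetic charges. Since $\langle F,F\rangle=0$, it solves the Einstein-Maxwell equations for $n=5$, and it has $Z_\mu\neq0$. So $hu=hv=0$. This contradicts $h\neq0$ and $u+v=1$.

\section{Conclusions}

Once five dimensional local Lorentz invariance is given up, Kaluza's program can be carried out exactly. The connection (\ref{herm}) has the Lorentz force as its geodesic equation and the full Einstein-Maxwell system as its vacuum equation. The same construction works for every compact gauge group. For electromagnetism the imaginary torsion is forced within the class of natural connections, and four is the only space-time dimension $n\geq4$ in which the program succeeds. In the space of \cite{borzou} Ricci flatness is impossible for such connections, but the real trace-free equation (\ref{tracefree}) gives the Einstein equations and both pairs of Maxwell equations without assuming a potential.

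Since these theories are equivalent to the four dimensional ones, they predict no new classical effects. We have not given a five dimensional variational principle for them, and we have not considered quantization.

\end{document}
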